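# The volume of Schatten balls via Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Sonnleitner's expansion of the logarithmic volume of self-adjoint Schatten $p$-balls, including the constant term in the complex case. The known proof combines a large deviation principle for empirical fields with Riemann–Hilbert asymptotics. We replace both by Lagrange's interpolation formula and integration by parts. The argument also improves the error $o(n)$ to $O(\ln^5 n)$ and covers the open case $p=1$ for real and quaternionic matrices.

## 1. Introduction

For $\beta=1,2,4$, let $\mathbb B^n_{p,\beta}$ be the set of self-adjoint $n\times n$ matrices over $\mathbb R,\mathbb C,\mathbb H$, respectively, whose eigenvalues satisfy $\sum|\lambda_k|^p\le1$. Volume refers to the Hilbert–Schmidt structure, so that $\mathbb B^n_{2,\beta}$ is a Euclidean unit ball. Put
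$$b=1-\frac\beta2,\qquad v_p=\frac{\sqrt\pi\,\Gamma(\frac p2)}{\Gamma(\frac{p+1}2)},\qquad A(p)=\frac12\Big(\frac{pv_p}{\sqrt e}\Big)^{1/p}.$$
The Ullman distribution $\mu_p$ has density $\frac p\pi\int_{|x|}^1t^{p-1}(t^2-x^2)^{-1/2}dt$ on $[-1,1]$. If $\mu$ has density $\rho$, write $\operatorname{Ent}(\mu)=-\int\rho\ln\rho$.

**Theorem 1.** *Let $1\le p<\infty$ and $\beta\in\{1,2,4\}$. Then*
$$\begin{aligned}
\ln\operatorname{vol}(\mathbb B^n_{p,\beta})={}&-\frac\beta2\Big(\frac12+\frac1p\Big)n^2\ln n+\frac\beta2\Big(\frac12\ln\frac{4\pi}\beta+\frac34+\ln A(p)\Big)n^2-b\Big(\frac12+\frac1p\Big)n\ln n\\
&+b\Big(\frac12\ln\frac4{\beta\pi}+\frac12+\frac1{2p}+\ln A(p)+\operatorname{Ent}(\mu_p)\Big)n+R_n,
\end{aligned}$$
*where $R_n=O(\ln^5n)$. If $\beta=2$, then $b=0$ and*
$$R_n=-\ln n+\frac5{12}\ln p+\frac1{12}\ln2-\frac12\ln2\pi+O\Big(\frac{(\ln\ln n)^5}{\ln n}\Big).$$

**Previous results.** The first two terms are due to Kabluchko, Prochno and Thäle [KPT]. Sonnleitner [So, Theorem 1] proved $R_n=o(n)$ for $p>1$, using the large deviation principle of Leblé and Serfaty [LS]. Independently, Dworaczek Guera, Memin and Pain [DMP] obtained this for $p\ge2$ from an optimal local law and a central limit theorem.

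For $\beta=2$ and $p\ge1$, Sonnleitner deduced the expansion to order $o(1)$ from work of Claeys, Krasovsky and Minakov [CKM]. That work uses the Riemann–Hilbert asymptotics of Kriecherbauer and McLaughlin [KM], a further Riemann–Hilbert analysis, and the constant in the large gap asymptotics of the sine process.

The constant printed in [So] omits the term $-\frac12\ln2\pi$. This term is needed: for $p=\beta=2$ the volume is $\pi^{n^2/2}/\Gamma(1+n^2/2)$, and Stirling's formula gives $R_n=-\ln n-\frac12\ln\pi+o(1)$, as in Theorem 1.

**What is new.** One elementary argument proves both parts of Sonnleitner's theorem. It uses no asymptotic result on random matrices or orthogonal polynomials, and it does not use Selberg's integral. Beyond textbook analysis, the only input is Weyl's integration formula. The error bounds also appear to be new, as does the case $p=1$, $\beta\in\{1,4\}$, which is posed as an open problem in [So].

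**Method and credit.** Moving one particle of a log-gas multiplies its density by a power of a weighted Lagrange polynomial, so these polynomials cannot be large. Interpolating a single deterministic polynomial at the particles then shows that their discrepancy is $O(\ln^2n)$ (Section 3). With this bound we deform $x^2$ into $|x|^p$ one length scale at a time (Sections 4 and 5).

The exchange identity for Lagrange polynomials comes from Ameur's work on planar Coulomb gases [Am, AR]; see also [Se, §5.3]. Deducing discrepancy estimates from bounds on Lagrange polynomials goes back to Erdős [Er]; see also [Bl, To]. Loop equations, interpolation of potentials and transport are standard tools [Jo, BG, Sh, BFG], and our use of them follows the same general scheme as [DMP]. Section 3 takes the place of the local laws of [BMP, DMP].

Throughout, $n$ is large. Constants $c,C>0$ depend only on $p$, $\beta$ and, where relevant, the order $m$ of a derivative.

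## 2. Reduction to a comparison of free energies

Let $\sigma(x)=\frac2\pi\sqrt{(1-x^2)_+}$. A *profile* is a positive even function $r$ with $\int r\sigma=1$. It determines a density $\rho=r\sigma$, a measure $d\mu=\rho\,dx$, and functions
$$U(z)=\int\ln|z-t|\,d\mu(t),\qquad \zeta(x)=2\int_0^{|x|}r(s)\sqrt{(s^2-1)_+}\,ds,\qquad W=U+\zeta .$$
Thus $W\ge U$ on $\mathbb R$, with equality on $[-1,1]$. With $K=[-3,3]$, define
$$H=-\sum_{k<l}\ln|x_k-x_l|+n\sum_kW(x_k)-\frac{n^2}2\int U\,d\mu,\qquad F(r)=\ln\int_{K^n}e^{-\beta H}dx-bn\operatorname{Ent}(\mu).$$

The profile belonging to $|x|^p$ is
$$r_*(x)=\frac p2\int_0^1\big(s^2+(1-s^2)x^2\big)^{p/2-1}ds .$$
Note that $r_*(1)=p/2$, and that $r_*\equiv1$ when $p=2$. The substitution $t^2=s^2+(1-s^2)x^2$ shows that this profile has $\mu=\mu_p$, and $\zeta'(x)=\int_1^xpt^{p-1}(x^2-t^2)^{-1/2}dt$ for $x>1$.

The measure $\mu_p$ is the mixture of the arcsine laws on $[-t,t]$, $0<t<1$, with weight $pt^{p-1}dt$. The potential of such a law equals $\ln(t/2)$ on $[-t,t]$ and has derivative $(x^2-t^2)^{-1/2}$ for $x>t$. Hence $W'(x)=\int_0^xpt^{p-1}(x^2-t^2)^{-1/2}dt=\frac p2v_px^{p-1}$ for $x>0$. Computing $W(0)$ and the $p$-th moment from the same mixture gives
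$$W(x)=\tfrac12v_p|x|^p-\ln2-\tfrac1p,\qquad \int v_p|x|^p\,d\mu_p=\tfrac1p. \tag{1}$$

For $|x|\le4$ we have $s^2+(1-s^2)x^2\asymp(s+|x|)^2$, so the $m$-th derivative of the integrand defining $r_*$ is $O((s+|x|)^{p-2-m})$. With $\alpha=\min(p-1,\frac12)$, it follows that for $0<|x|\le4$ and $m\ge1$,
$$c\le r_*(x)\le C\ln\frac8{|x|},\qquad |r_*^{(m)}(x)|\le C|x|^{\alpha-m},\qquad r_*(x)\ge c\ln\frac8{|x|}\ \text{ if }p=1. \tag{2}$$

Now let
$$Z_p=\int_{\mathbb R^n}\prod_{k<l}|x_k-x_l|^\beta\prod_ke^{-\frac\beta2nv_p|x_k|^p}dx .$$
By Proposition 3 below, restricting this integral to $K^n$ changes it by a factor $1+O(e^{-cn})$. So (1) gives
$$\ln Z_p=-\frac\beta2n^2\Big(\ln2+\frac3{2p}\Big)+bn\operatorname{Ent}(\mu_p)+F(r_*)+O(e^{-cn}). \tag{3}$$

The rest of the paper proves the following comparison with the constant profile $1$.

**Proposition 2.** *For $p\ge1$ and $\beta>0$ we have $F(r_*)-F(1)=O(\ln^5n)$. For $\beta=2$,*
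$$F(r_*)-F(1)=-\frac1{12}\ln\frac p2+O\Big(\frac{(\ln\ln n)^5}{\ln n}\Big).$$

*Proof of Theorem 1 from Proposition 2.* The space of self-adjoint matrices has dimension $d=\frac\beta2n^2+bn$. Weyl's formula [AGZ, §4.1] says that Lebesgue measure on it induces the measure $w\prod_{k<l}|x_k-x_l|^\beta dx$ on the eigenvalues, where $w$ depends only on $n$ and $\beta$. By homogeneity,
$$\Gamma(1+d/p)\operatorname{vol}(\mathbb B^n_{p,\beta})=\int e^{-\|T\|_p^p}\,dT=w\,(\beta nv_p/2)^{d/p}Z_p .$$
For $p=2$ this equals $\pi^{d/2}$, and $v_2=2$. Eliminating $w$ and applying Stirling's formula gives
$$\ln\operatorname{vol}(\mathbb B^n_{p,\beta})=\frac d2\ln\frac\pi{\beta n}+\frac dp\ln\frac{epv_p}n-\frac dp\ln\frac{2d}{\beta n^2}-\frac12\ln\frac{2\pi d}p+\ln\frac{Z_p}{Z_2}+O(n^{-2}).$$
Insert (3), the value $\operatorname{Ent}(\mu_2)=\ln\pi-\frac12$, and $d\ln\frac{2d}{\beta n^2}=bn+O(|b|)$. The right side becomes
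$$d\Big[-\Big(\frac12+\frac1p\Big)\ln n+\frac12\ln\frac{4\pi}\beta+\frac34+\ln A(p)\Big]+bn\Big[\frac1{2p}-\frac14-\ln\pi+\operatorname{Ent}(\mu_p)\Big]+R_n,$$
with $R_n=F(r_*)-F(1)-\frac12\ln\frac{2\pi d}p+O(|b|+n^{-2})$. Substituting $d=\frac\beta2n^2+bn$ gives the theorem. ∎

## 3. Discrepancy from Lagrange interpolation

Let $I=K$ or $I=\mathbb R$, and let $(x_1,\dots,x_n)\in I^n$ have density proportional to $e^{-\beta H}$. Put
$$\nu=\sum_k\delta_{x_k}-n\mu,\qquad N(x)=\nu((-\infty,x]),\qquad S(z)=\int\frac{d\nu(t)}{z-t},\qquad \Delta_R=\sup_{|x|\le R}|N(x)-N(0)|.$$

**Proposition 3.** *Suppose that $c\le r(x)\le C\ln(8/|x|)$ on $[-1,1]$, and that $\zeta(x)\ge c|x|$ for $x\in I$ with $|x|\ge2$. Then, for $R>0$ and $q=1,2,3$,*
$$\mathbb E\Delta_R^q\le C\ln^{2q}(nR+\ln n),\qquad \mathbb P\big(\max_k|x_k|>2\big)\le e^{-cn}.$$
*The constants depend only on $\beta$ and on those in the hypothesis.*

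By (1) and (2), the profile $r_*$ satisfies the hypothesis with $I=\mathbb R$.

*Proof.* In this proof $z,w$ lie in the upper half-plane. Set
$$\eta=\frac1{n\ln n},\qquad \kappa(x)=\frac{\eta^2}{x^2+\eta^2},\qquad [z]=\frac{|z+i\eta|^2}{\eta\operatorname{Im}z}\ge4 .$$
Then $|z|\le\eta[z]$, $\operatorname{Im}z\ge\eta/[z]$ and $[x+i\eta]\le4/\kappa(x)$. If $s$ is the distance from $i\eta$ to $z$ in the hyperbolic metric $|dz|/\operatorname{Im}z$, then $[z]=2+2\cosh s$. Hence $s\le\ln[z]$.

We have $\rho(\eta u)\le C\ln n+C\ln_+(1/|u|)$, and $\ln(1+u^{-2})$ belongs to $L^1\cap L^2$. Therefore, for real $x$,
$$n\int\kappa(t-x)\,d\mu(t)\le n\int\ln\Big(1+\frac{\eta^2}{(t-x)^2}\Big)d\mu(t)\le Cn\eta\ln n=C. \tag{4}$$
The middle term is $2n(U(x+i\eta)-U(x))$. So every polynomial $P$ with only real zeros satisfies
$$|P(x)|e^{-nU(x)}\le C\,|P(x+i\eta)|e^{-nU(x+i\eta)}. \tag{5}$$

**Step 1: the Lagrange polynomials are not large.** Define
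$$L_k(z)=e^{nW(x_k)-nU(z)}\prod_{l\ne k}\frac{|z-x_l|}{|x_k-x_l|}.$$
Replacing $x_k$ by $t\in[-1,1]$ multiplies the density by $L_k(t)^\beta$. Put
$$M=1+\sum_k\kappa(x_k),\qquad \Lambda_0=\frac1M\sum_k\kappa(x_k)\int_{-1}^1L_k(t)^\beta\kappa(t)\frac{dt}\eta,\qquad \Lambda=\Lambda_0+M+\ln n .$$
Exchange the integration variables $x_k$ and $t$. This gives
$$\mathbb E\Lambda_0\le\mathbb E\sum_k\int_{\mathbb R}\frac{\kappa(x_k)\kappa(t)}{M-\kappa(x_k)+\kappa(t)}\frac{dt}\eta\le\pi, \tag{6}$$
because the denominator is at least $M-1=\sum_k\kappa(x_k)$.

To get a pointwise bound, let $f(z)=\sqrt{z^2-1}/(z+\sqrt{z^2-1})$. Here and below $\sqrt{z^2-1}\sim z$ at infinity. The function $L_k^\beta|f|$ is bounded and subharmonic on $\mathbb C\setminus[-1,1]$, with boundary values $L_k(t)^\beta\sqrt{1-t^2}$. It is therefore at most the bounded harmonic extension $h$ of these values.

The harmonic measure of this domain at $i\eta$ has density $\sqrt{1+\eta^2}\,\kappa(t)/(\pi\eta\sqrt{1-t^2})$. Thus
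$$h(i\eta)\le\int_{-1}^1L_k(t)^\beta\kappa(t)\frac{dt}\eta\le\frac{\Lambda^2}{\kappa(x_k)}.$$
Harnack's inequality in the upper half-plane gives $h(z)\le[z]h(i\eta)$. Since $|z^2-1|\ge\operatorname{Im}z$, we also have $1/|f(z)|\le1+|z|/\sqrt{\operatorname{Im}z}\le[z]$. Hence
$$L_k(z)^\beta\le\frac{[z]^2\Lambda^2}{\kappa(x_k)}. \tag{7}$$

**Step 2: a polynomial to interpolate.** Define $\gamma_1,\dots,\gamma_n\in[-1,1]$ by $\mu([-1,\gamma_k])=k/n$, and let $Y(z)=\sum_k\ln|z-\gamma_k|-nU(z)$. The distribution function of $\sum_k\delta_{\gamma_k}-n\mu$ is bounded by $1$ in absolute value. Integrating by parts gives
$$|\nabla Y(z)|\le\int_{\mathbb R}\frac{dt}{|z-t|^2}=\frac\pi{\operatorname{Im}z},\qquad\text{so}\qquad |Y(z)-Y(i\eta)|\le\pi\ln[z].$$

Let $\mathcal G$ consist of the $n_0=\lceil2\pi+2+2/\beta\rceil$ points $\gamma_k$ nearest to $0$, and put
$$P(z)=e^{-Y(i\eta)}\eta^{n_0}\prod_{\gamma_k\notin\mathcal G}(z-\gamma_k).$$
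Then
$$|P(z)|e^{-nU(z)}=e^{Y(z)-Y(i\eta)}\prod_{\gamma\in\mathcal G}\frac\eta{|z-\gamma|}.$$
Since $\rho\ge c$ near $0$, each $\gamma\in\mathcal G$ has $|\gamma|\le C/n\le C\eta\Lambda$. Consequently $|w-\gamma|\le C\eta\Lambda[w]$ and $|x+i\eta|\le C\Lambda|x+i\eta-\gamma|$. Using (5) and $W\ge U$, we obtain
$$|P(w)|e^{-nU(w)}\ge(\Lambda[w])^{-C},\qquad |P(x)|e^{-nW(x)}\le\Lambda^C\kappa(x)^{n_0/2-\pi}\le\Lambda^C\kappa(x)^{1+1/\beta}. \tag{8}$$

**Step 3: interpolation.** Let $X(z)=\int\ln|z-t|\,d\nu(t)$. Since $\deg P<n$, Lagrange's formula at the nodes $x_k$ gives
$$|P(w)|e^{-nU(w)}\le\sum_k|P(x_k)|e^{-nW(x_k)}L_k(w)=e^{X(w)-X(z)}\sum_k|P(x_k)|e^{-nW(x_k)}L_k(z)\frac{|z-x_k|}{|w-x_k|}.$$
The last fraction is at most $1+|z-w|/\operatorname{Im}w\le([z][w])^C$. By (7) and (8), the last sum is at most $(\Lambda[z][w])^C\sum_k\kappa(x_k)$, and $\sum_k\kappa(x_k)\le\Lambda$. The left side is bounded below by (8). As $z$ and $w$ can be interchanged, we conclude that
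$$|X(z)-X(w)|\le C\ln(\Lambda[z][w]).$$

The function $X$ is harmonic on the disc $|w-z|\le\frac12\operatorname{Im}z$, where $[w]\le C[z]$. The gradient estimate for harmonic functions yields
$$|S(z)|=|\nabla X(z)|\le\frac{C\ln(\Lambda[z])}{\operatorname{Im}z}. \tag{9}$$
Since $\int\kappa(t-x)\,d\nu(t)=-\eta\operatorname{Im}S(x+i\eta)$, estimate (4) gives
$$\int\kappa(t-x)\,d|\nu|(t)\le\eta|S(x+i\eta)|+C. \tag{10}$$
At $x=0$, (9) and (10) show that $M\le C\ln\Lambda\le\Lambda/2+C$. Hence $\Lambda\le2\Lambda_0+2\ln n+C$, and by (6),
$$\mathbb E\Lambda\le C\ln n. \tag{11}$$

By (5) and (7),
$$e^{n\zeta(x_k)}=L_k(x_k)\le CL_k(x_k+i\eta)\le(\Lambda/\kappa(x_k))^C .$$
If $|x_k|>2$, then $\zeta(x_k)\ge c|x_k|$, and this inequality forces $\Lambda\ge e^{cn}$. Markov's inequality and (11) prove the second assertion.

**Step 4: counting.** We use the classical argument of Pleijel. Let $\Theta(z)=\int\arg(z-t)\,d\nu(t)$, with $\arg\in(0,\pi)$, so that $|\nabla\Theta|=|S|$. For real $u$,
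$$\Big|\pi\mathbf 1_{u>0}-\arg(i-u)-\frac u{1+u^2}\Big|\le\frac C{1+u^2}.$$
Put $u=(t-x)/\eta$, integrate against $d\nu(t)$, and use (10). This gives
$$|\pi N(x)+\Theta(x+i\eta)|\le C\eta|S(x+i\eta)|+C .$$

Join $i\eta$ to $x+i\eta$ by going up to height $\eta+|x|$, across, and down. On this path $[z]\le C(1+|x|/\eta)^2$, and its hyperbolic length is at most $1+2\ln(1+|x|/\eta)$. Also $1+|x|/\eta\le(\Lambda+n|x|)^2$. Integrating (9) along the path, we get
$$|N(x)-N(0)|\le C\ln^2(\Lambda+n|x|).$$
The function $\ln^{2q}$ is concave on $[\ln n,\infty)$ for large $n$. Jensen's inequality and (11) prove the first assertion. ∎

## 4. Integration by parts

From now on $I=K$, and every profile will satisfy the hypothesis of Proposition 3 with uniform constants. Since $N$ vanishes outside $[-3,3)$, the quantity $\Delta=\sup|N|$ is at most $2\Delta_3$. So
$$\mathbb E\Delta^q\le C\ln^{2q}n\qquad(q=1,2,3). \tag{12}$$
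Write $\nu(g)=\int g\,d\nu=-\int g'N$, so that $|\nu(g)|\le\Delta\|g'\|_1$. For a real or complex $\psi\in C_c^\infty(-3,3)$, put
$$D\psi(x,y)=\frac{\psi(x)-\psi(y)}{x-y},\qquad Q(\psi)=\iint D\psi\,d\nu\,d\nu,$$
where $D\psi(x,x)=\psi'(x)$.

**Lemma 4.** *We have $|Q(\psi)|\le C\Delta^2(\|\psi'\|_1\|\psi'''\|_1)^{1/2}$. If $\psi$ is supported in $[-R,R]$, then also*
$$|Q(\psi)|\le C\Delta_{2R}^2\big(\|\psi'\|_1\|\psi'''\|_1\big)^{1/2}+C\Delta^2\|\psi'\|_1/R .$$

*Proof.* Integrating by parts, $Q(\psi)=\iint B(x,y)N(x)N(y)\,dx\,dy$, where
$$B=\partial_x\partial_yD\psi=\frac{\psi'(x)+\psi'(y)-2D\psi(x,y)}{(x-y)^2}=\int_0^1s(1-s)\psi'''(sx+(1-s)y)\,ds .$$
Thus $\int|B(x,x+u)|\,dx\le\min(4\|\psi'\|_1/u^2,\|\psi'''\|_1)$. Integrating in $u$ gives the first bound.

The integral of $B$ in either variable is zero, so we may replace $N$ by $N-N(0)$. On the region $|x-y|\le R$, the kernel vanishes unless $|x|,|y|\le2R$. The region $|x-y|>R$ contributes at most $C\Delta^2\|\psi'\|_1/R$. This gives the second bound. ∎

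Suppose now that $r$ is smooth, so that $W\in C^1$. Define
$$\Xi\psi(x)=\psi(x)W'(x)-\int D\psi(x,y)\,d\mu(y)=\psi(x)\zeta'(x)+\mathrm{p.v.}\!\int\frac{\psi(y)\rho(y)}{x-y}\,dy. \tag{13}$$

**Lemma 5 (loop equation).** *For every smooth function $\Phi(x_1,\dots,x_n)$,*
$$\beta n\,\mathbb E[\Phi\,\nu(\Xi\psi)]=\mathbb E\Big[\Phi\Big(b\sum_k\psi'(x_k)+\frac\beta2Q(\psi)\Big)+\sum_k\psi(x_k)\partial_k\Phi\Big].$$

*Proof.* Expand the identity $\sum_k\int_{K^n}\partial_k\big(\psi(x_k)\Phi e^{-\beta H}\big)dx=0$, using
$$-\sum_k\psi(x_k)\partial_kH=\frac12\sum_{k,l}D\psi(x_k,x_l)-\frac12\sum_k\psi'(x_k)-n\sum_k\psi(x_k)W'(x_k).$$
In the first and third sums on the right, substitute $\sum_k\delta_{x_k}=\nu+n\mu$. The terms of order $n^2$ cancel, because $\int\psi U'\,d\mu=\frac12\iint D\psi\,d\mu\,d\mu$. ∎

Finally, consider a segment of profiles parametrized by $\tau\in[0,1]$, and let a dot denote $\partial_\tau$. Then $\dot H=n\sum_k\dot W(x_k)-n^2\int\dot U\,d\mu=n\nu(\dot W)$. Hence
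$$\dot F=-\beta n\,\mathbb E\nu(\dot W)+bn\int\dot\rho\ln\rho . \tag{14}$$

## 5. Proof of Proposition 2

### 5.1. Flattening the profile near the origin

Fix a smooth even function $0\le\chi\le1$ that equals $1$ on $[-3,3]$ and is supported in $(-4,4)$. For $j\ge0$ put
$$\ell_j=8^{-j},\qquad \chi_j(x)=\chi(x/\ell_j),\qquad a_j=\frac{\int\chi_jr_*\sigma}{\int\chi_j\sigma},\qquad r_j=(1-\chi_j)r_*+a_j\chi_j .$$
These are smooth profiles. We have $r_0=1$ on $K$, so $F(r_0)=F(1)$. For $j\ge1$ we have $r_j(1)=p/2$.

By (2), $|r_*(x)-r_*(\ell_j)|\le C\ell_j^\alpha\ln(8\ell_j/|x|)$ for $|x|\le4\ell_j$. Averaging gives $|a_j-r_*(\ell_j)|\le C\ell_j^\alpha$, so
$$|r_*(x)-a_j|\le C\ell_j^\alpha\ln(8\ell_j/|x|)\qquad(|x|\le4\ell_j). \tag{15}$$
Since $r_j-a_j=(1-\chi_j)(r_*-a_j)$, it follows from (2) and (15) that, for $|x|\le4$ and $m\ge1$,
$$c\le r_j(x)\le C\ln(8/|x|),\qquad |r_j^{(m)}(x)|\le C(|x|+\ell_j)^{\alpha-m}. \tag{16}$$
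In particular, Proposition 3 applies uniformly to all convex combinations of $r_*$ and the $r_j$.

Let $J=O(\ln n)$ be the least index with $n\ell_J\le(\ln n)^{-3}$. Consider the segment from $r_J$ to $r_*$. Here $\dot\zeta=0$, while $\dot\rho$ has integral zero and is supported in $[-4\ell_J,4\ell_J]$. By (15), $\|\dot\rho\|_2\le C\ell_J^{1/2}$.

The function $\dot W'$ is $\pi$ times the Hilbert transform of $\dot\rho$. So $\|\dot W'\|_2\le C\ell_J^{1/2}$, and $|\dot W'(x)|\le C\ell_J^2/x^2$ for $|x|\ge8\ell_J$. Together these give $\|\dot W'\|_1\le C\ell_J$. By Cauchy–Schwarz, also $|\int\dot\rho\ln\rho|\le C\ell_J\ln n$. Now (12) and (14) give
$$|F(r_*)-F(r_J)|\le Cn\ell_J\ln^2n\le C/\ln n. \tag{17}$$

### 5.2. One step of the deformation

Fix $0\le j<J$. Write $\ell=\ell_j$, $\dot r=r_{j+1}-r_j$ and $r=r_j+\tau\dot r$. The cutoff $\theta(x)=\chi(3x/2)$ equals $1$ on $[-2,2]$ and is supported in $(-3,3)$. Define the odd function
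$$\psi(x)=\frac{\theta(x)}{r(x)\sqrt{|1-x^2|}}\int_0^x\dot r(s)\sqrt{|1-s^2|}\,ds .$$
The integral vanishes at $x=1$, because $\dot r$ is even and $\int\dot r\sigma=0$. For $x$ near $1$, the substitution $s=1+u(x-1)$ therefore gives
$$\psi(x)=\frac{x-1}{r(x)\sqrt{1+x}}\int_0^1\dot r(s)\sqrt{u(1+s)}\,du .$$
So $\psi$ is smooth, and
$$\psi(\pm1)=0,\qquad \psi'(\pm1)=\frac23\,\frac{\dot r(1)}{r(1)}. \tag{18}$$

Moreover,
$$\operatorname{supp}\psi\subset[-4\ell,4\ell],\qquad |\psi^{(m)}|\le\frac{C\ell^{1-m}}{j+1}\quad(m\ge0). \tag{19}$$
For $j=0$ this follows from smoothness. For $j\ge1$, the function $\dot r$, and hence $\psi$, is supported in $[-4\ell,4\ell]\subset[-\frac12,\frac12]$. There (16) gives $|\dot r^{(m)}|\le C\ell^{\alpha-m}$ and $|(1/r)^{(m)}|\le C\ell^{-m}/r$ for all $m\ge0$. Thus $|\psi^{(m)}|\le C\ell^{1-m}\ell^\alpha/r$. If $p>1$, then $\ell^\alpha\le C/(j+1)$. If $p=1$, then $r\ge c(j+1)$ on $[-4\ell,4\ell]$ by (2). This proves (19).

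By construction $(\psi\rho)'=\dot\rho$, and $\psi\zeta'=\dot\zeta$ on $[-2,2]$. Integrating by parts in (13) shows that $\Xi\psi=\dot W$ on $[-2,2]$. On the rest of $K$ their difference is bounded, and a particle lies there with probability at most $e^{-cn}$. Also
$$\int\dot\rho\ln\rho=\int(\psi\rho)'\ln\rho=-\int\psi\rho'=\int\psi'\,d\mu .$$
So (14) and Lemma 5 with $\Phi=1$ yield
$$\dot F=-b\,\mathbb E\nu(\psi')-\frac\beta2\,\mathbb EQ(\psi)+O(e^{-cn}). \tag{20}$$

By (19) and Lemma 4, $|\nu(\psi')|\le C\Delta$ and $|Q(\psi)|\le C\Delta^2$. Hence $|F(r_{j+1})-F(r_j)|\le C\ln^4n$. Summing over $j<J$ and adding (17) proves the first assertion of Proposition 2.

### 5.3. The constant term

Let $\beta=2$. Then (20) reads $\dot F=-\mathbb EQ(\psi)+O(e^{-cn})$. We split the steps into two ranges.

**Steps with $n\ell_j<\ln^7n$.** There are $O(\ln\ln n)$ such indices $j<J$, and each satisfies $j\ge c\ln n$. Apply the second bound of Lemma 4 with $R=\ell\ln^4n$, so that $nR\le\ln^{11}n$. By (19), (12) and Proposition 3,
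$$\mathbb E|Q(\psi)|\le\frac C{\ln n}\Big(\mathbb E\Delta_{2R}^2+\frac{\mathbb E\Delta^2}{\ln^4n}\Big)\le\frac{C(\ln\ln n)^4}{\ln n}.$$
These steps contribute $O((\ln\ln n)^5/\ln n)$ in total.

**Steps with $n\ell_j\ge\ln^7n$.** We first compute $\mathbb E[S(z)^2]$ for $|z|\le5\ell$ and $y=\operatorname{Im}z\ne0$. Let
$$\psi_z(x)=\frac{\theta(x)}{r(x)(z-x)},\qquad g(x)=\frac{\psi_z(x)}{(z-x)^2},\qquad G(z)=\int\frac{\sigma(x)\,dx}{z-x}=2\big(z-\sqrt{z^2-1}\big).$$
The last expression in (13) depends only on the product $r\psi$. We may therefore compute $\Xi\psi_z$ as if $r=1$, in which case $W'(x)=2x$. For $|x|\le2$ this gives
$$\Xi\psi_z(x)=\frac{2x-G(z)}{z-x}=-2+\frac{2\sqrt{z^2-1}}{z-x}.$$
Thus $\nu(\Xi\psi_z)=2\sqrt{z^2-1}\,S(z)$ outside an event of probability at most $e^{-cn}$. On that event both sides, and $S(z)$ itself, are $O(n/|y|)$. Lemma 5, applied to $\psi_z$ and $\Phi=S(z)$, now gives
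$$4n\sqrt{z^2-1}\;\mathbb E[S(z)^2]=n\int g\,d\mu+\mathbb E\nu(g)+\mathbb E[S(z)Q(\psi_z)]+O(e^{-cn}y^{-2}).$$

The first integral is $\int g\,d\mu=\frac12G''(z)=(z^2-1)^{-3/2}$. Since $|z-x|\le5(|x|+\ell)$, estimate (16) implies $|\psi_z^{(m)}(x)|\le C|z-x|^{-m-1}$. Together with Lemma 4, this gives
$$|\nu(g)|\le C\Delta|y|^{-3},\qquad |S(z)|\le\pi\Delta|y|^{-1},\qquad |Q(\psi_z)|\le C\Delta^2y^{-2}.$$
By (12), we conclude that
$$\Big|\mathbb E[S(z)^2]-\frac1{4(z^2-1)^2}\Big|\le\frac{C\ln^6n}{n|y|^3|z^2-1|^{1/2}}. \tag{21}$$

To pass from $S^2$ to $Q(\psi)$, extend $\psi$ to the plane as in the Helffer–Sjöstrand formula:
$$\Psi(x+iy)=\theta(y/\ell)\sum_{m=0}^3\psi^{(m)}(x)\frac{(iy)^m}{m!}.$$
By (19), $\Psi$ is supported in $|z|\le5\ell$ and $|\bar\partial\Psi|\le C|y|^3/\ell^3$. The Cauchy–Pompeiu formula states that $\psi(x)=-\frac1\pi\int_{\mathbb C}\bar\partial\Psi(z)(z-x)^{-1}d^2z$. Taking divided differences, we obtain for every finite signed measure $\lambda$ on $\mathbb R$
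$$\iint D\psi\,d\lambda\,d\lambda=-\frac1\pi\int_{\mathbb C}\bar\partial\Psi(z)\Big(\int\frac{d\lambda(x)}{z-x}\Big)^2d^2z .$$

Apply this to $\lambda=\nu$ and to $\lambda=\frac14(\delta_1-\delta_{-1})$. For the second measure, the square on the right is $1/(4(z^2-1)^2)$. By (18), the left side is then
$$\frac{\psi'(1)+\psi'(-1)}{16}=\frac1{12}\frac{\dot r(1)}{r(1)}.$$
Subtracting the two identities and using (21), we find
$$\Big|\mathbb EQ(\psi)-\frac1{12}\frac{\dot r(1)}{r(1)}\Big|\le\frac{C\ln^6n}{n\ell^3}\int_{|z|\le5\ell}\frac{d^2z}{|z^2-1|^{1/2}}\le\frac{C\ln^6n}{n\ell}.$$
Integration over $\tau\in[0,1]$ gives
$$F(r_{j+1})-F(r_j)=-\frac1{12}\ln\frac{r_{j+1}(1)}{r_j(1)}+O\Big(\frac{\ln^6n}{n\ell_j}\Big).$$

The main term is $-\frac1{12}\ln\frac p2$ for $j=0$ and vanishes for $j\ge1$. Over the range $n\ell_j\ge\ln^7n$, the errors form a geometric series with sum $O(1/\ln n)$. Adding the contribution of the first range and (17) proves the second assertion of Proposition 2. This completes the proof of Theorem 1. ∎

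## References

[AGZ] G. W. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[Am] Y. Ameur, A localization theorem for the planar Coulomb gas in an external field, *Electron. J. Probab.* 26 (2021).

[AR] Y. Ameur, J. L. Romero, The planar low temperature Coulomb gas: separation and equidistribution, arXiv:2010.10179.

[BFG] F. Bekerman, A. Figalli, A. Guionnet, Transport maps for β-matrix models and universality, *Comm. Math. Phys.* 338 (2015).

[BG] G. Borot, A. Guionnet, Asymptotic expansion of β matrix models in the one-cut regime, *Comm. Math. Phys.* 317 (2013).

[Bl] H.-P. Blatt, On the distribution of simple zeros of polynomials, *J. Approx. Theory* 69 (1992).

[BMP] P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for β-ensembles, *Comm. Math. Phys.* 390 (2022).

[CKM] T. Claeys, I. Krasovsky, O. Minakov, Weak and strong confinement in the Freud random matrix ensemble and gap probabilities, arXiv:2209.07253.

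[DMP] C. Dworaczek Guera, R. Memin, M. Pain, CLT for β-ensembles with Freud weights, application to the KLS conjecture in Schatten balls, arXiv:2511.05386.

[Er] P. Erdős, On the uniform distribution of the roots of certain polynomials, *Ann. of Math.* 43 (1942).

[Jo] K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998).

[KM] T. Kriecherbauer, K. T.-R. McLaughlin, Strong asymptotics of polynomials orthogonal with respect to Freud weights, *Int. Math. Res. Not.* 1999, 299–333.

[KPT] Z. Kabluchko, J. Prochno, C. Thäle, Intersection of unit balls in classical matrix ensembles, *Israel J. Math.* 239 (2020).

[LS] T. Leblé, S. Serfaty, Large deviation principle for empirical fields of Log and Riesz gases, *Invent. Math.* 210 (2017), 645–757.

[Se] S. Serfaty, Lectures on Coulomb and Riesz gases, arXiv:2407.21194.

[Sh] M. Shcherbina, Change of variables as a method to study general β-models: bulk universality, *J. Math. Phys.* 55 (2014).

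[So] M. Sonnleitner, Next-order asymptotics for the volume of Schatten balls, arXiv:2512.04933.

[To] V. Totik, Distribution of simple zeros of polynomials, *Acta Math.* 170 (1993), 1–28.
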